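\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathit{OPT}}
\newcommand{\stp}{\mathit{STP}}
\newcommand{\connect}{\textsc{Connect}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\subexp}{\mathsf{SUBEXP}}

\title{Tight approximation schemes for Steiner tree reoptimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em Steiner tree reoptimization} we know a good Steiner tree of an instance and need one for a slightly modified instance. Bil\`o gave polynomial-time approximation schemes for the four scenarios in which one vertex changes its status or one edge changes its cost. They run in time $n^{2^{O(1/\epsilon^2)}}$.

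We give one deterministic algorithm for any combination of modifications. If the modifications touch $q$ vertices and the old tree is optimal, it finds a $(1+\epsilon)$-approximate tree in time $2^{O(q4^{1/\epsilon})}(m+n\log n)$. If the old tree is not optimal, its additive error is inherited up to a factor $1+\epsilon/2$. We prove that the doubly exponential dependence on $1/\epsilon$ is necessary: unless $\np\subseteq\subexp$, none of the four scenarios has a scheme with running time $n^{2^{o(1/\epsilon)}}$. Unconditionally, the number of fragments into which the old tree has to be broken after one modification is $4^{(1\pm o(1))/\epsilon}$ in the worst case. Finally, we show that the scenario left open by Bil\`o, the insertion of a vertex, has no polynomial-time approximation scheme unless $\p=\np$.
\end{abstract}

\section{Introduction}

A {\em reoptimization} algorithm receives an instance $I$ of an optimization problem, a good solution $S$ of $I$, and an instance $I'$ obtained from $I$ by a small change. It has to solve $I'$. For an $\np$-hard problem, knowing $S$ seldom makes it possible to solve $I'$ exactly, but it can improve the trade-off between running time and approximation ratio. We study this trade-off for the {\em Steiner tree problem} ($\stp$), in which a set of terminals of an edge-weighted graph has to be connected at minimum cost. Without $S$, the problem has no polynomial-time approximation scheme (PTAS) unless $\p=\np$~\cite{BP89}.

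Four {\em local modifications} have received most of the attention: a Steiner vertex becomes a terminal, a terminal becomes a Steiner vertex, an edge cost increases, and an edge cost decreases. All four lead to strongly $\np$-hard problems~\cite{BHKMR09,BHMW08}. After a series of constant-factor algorithms~\cite{BBHKMWZ08,BHKMR09,BZ12,GM20}, Bil\`o~\cite{Bilo} designed a PTAS for each of them. To our knowledge these are the best results known. The schemes enumerate sets of $2^{\Theta(1/\epsilon^2)}$ full components, which gives running time $n^{2^{O(1/\epsilon^2)}}$. Each handles a single modification, and two of them require $S$ to be optimal. For the insertion of a vertex, Escoffier, Milani\v{c}, and Paschos~\cite{EMP09} gave fast constant-factor algorithms, and~\cite{Bilo} lists this scenario as the one that remains open.

A PTAS is {\em efficient} if it runs in time $f(\epsilon)n^{O(1)}$. Such schemes need not exist in reoptimization: Jansen, M\"omke, and Schumacher~\cite{JMS25} conditionally exclude them for variants of set cover. Steiner trees under changes of the terminal set are also studied in online models with bounded recourse~\cite{IW91,GGK16}. There no optimal tree is supplied, and the guaranteed ratios are at least $2$.

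\subsection{Our results}

We allow any number of edge and terminal modifications at once. Let $q$ be the number of vertices they touch, so that $q\le 2$ for one local modification. Let $c$ and $c'$ be the old and new costs, let $\opt$ and $\opt'$ be optimal trees of $I$ and $I'$, and let $\delta=c(S)-c(\opt)$. Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that computes a Steiner tree $S'$ of $I'$ with
\[
c'(S')\le(1+\epsilon)\,c'(\opt')+(1+\epsilon/2)\,\delta
\qquad\text{in time}\qquad 2^{O(q4^{1/\epsilon})}(m+n\log n).
\]
When $S$ is optimal, this is an efficient PTAS with near-linear running time for all four local modifications. It remains a PTAS for $O(\log n)$ simultaneous modifications, and hence for the insertion or deletion of a vertex of degree $O(\log n)$. The bound needs no hypothesis on $S$, and it implies the $(\rho+\epsilon)$ guarantees of~\cite{Bilo} for $\rho$-approximate trees. It is consistent with the hardness results of Goyal and M\"omke~\cite{GM20} for non-optimal $S$, because $\delta$ can be much larger than $c'(\opt')$.

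We complement the algorithm with three lower bounds, all of which hold when $S$ is optimal.
\begin{itemize}
\item The algorithm breaks $S$ into $O(q4^{1/\epsilon})$ fragments and reconnects them optimally. The base $4$ is exact: after one new terminal, every $(1+\epsilon)$-approximate tree may have to break $S$ into $\Omega(\epsilon4^{1/\epsilon})$ fragments (Theorem~\ref{thm:fragments}).
\item Unless $\np\subseteq\subexp$, none of the four local modifications has a scheme with running time $2^{2^{o(1/\epsilon)}}n^{O(1)}$, or even $n^{2^{o(1/\epsilon)}}$. Under the same assumption, the best ratio achievable in polynomial time is $1+\Theta(1/\log\log n)$. If 3SAT on $s$ clauses needs time $2^{s^{1-o(1)}}$, then the factor $q$ in our exponent cannot be lowered to $q^{\eta}$ for any $\eta<1$ (Theorem~\ref{thm:hard}).\footnote{Here $\subexp=\bigcap_{\eta>0}\mathsf{DTIME}(2^{n^\eta})$. We do not use the Exponential Time Hypothesis; see~\cite{MIT26} for lower bounds based on weaker assumptions of this kind.}
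\item The insertion of a vertex of unbounded degree has no PTAS unless $\p=\np$, even if it changes no distance between old vertices (Theorem~\ref{thm:vertex}).
\end{itemize}

Table~\ref{table} compares these results with the earlier ones. The optimal dependence on the accuracy is thus $2^{2^{\Theta(1/\epsilon)}}$. We do not determine the constant hidden in this $\Theta$ for algorithms that may discard all of $S$, nor the best constant ratio for vertex insertion.

\begin{table}[ht]
\caption{Time needed for ratio $1+\epsilon$ when $S$ is optimal. The lower bounds hold under the assumptions listed above.}
\label{table}
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|c|}
\hline
{\bf Modification} & {\bf known}~\cite{Bilo} & {\bf our algorithm} & {\bf our lower bound}\\
\hline
one local modification & $n^{2^{O(1/\epsilon^2)}}$ & $2^{O(4^{1/\epsilon})}(m+n\log n)$ & no $n^{2^{o(1/\epsilon)}}$\\
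\hline
$k$ local modifications & -- & $2^{O(k4^{1/\epsilon})}(m+n\log n)$ & no $n^{O(k^\eta)}$, $\eta<1$\\
\hline
a vertex of degree $d$ is added & open & $2^{O(d4^{1/\epsilon})}(m+n\log n)$ & no PTAS for general $d$\\
\hline
\end{tabular}
\end{table}

\subsection{Used techniques}

Our analysis keeps a central idea of~\cite{Bilo}. Parts of $S$ and $\opt'$ are exchanged in both directions. One direction gives a solution that the algorithm can match, the other gives a solution of $I$ that cannot be cheaper than $\opt$, and the loss is averaged over many exchanges. In~\cite{Bilo} the exchanged parts are full components of the restricted trees of Borchers and Du~\cite{BD97}. We work with the trees themselves, and put a price $\tau$ on each connected component. We use three tools:
\begin{itemize}
\item the algorithm $\connect$ of B\"ockenhauer et al.~\cite{BHKMR09}, which completes a forest with few trees optimally;
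\item a {\em cutting lemma}, which says that deleting the part of a tree at distance more than $\tau$ from the terminals saves at least $\tau$ per new component, plus a term $\pi$;
\item a {\em linking lemma}, which says that the same tree can reconnect {\em any} partition of the terminals for at most $\tau$ per merge, plus the same term $\pi$, plus the length of the part of the tree at distance between $\tau/2$ and $\tau$ from the terminals.
\end{itemize}
When the two exchanges are added up, the terms $\pi$ cancel, and so do almost all the prices. Essentially only one layer of $S$ and one layer of $\opt'$ are lost. The layers for $\tau,\tau/2,\tau/4,\dots$ are disjoint, so one of about $2/\epsilon$ consecutive prices gives a small loss. This is the source of $4^{1/\epsilon}$. The cut in $S$ depends only on $\tau$, and the cuts are nested, so nothing has to be guessed.

For the running-time lower bound, a binary tree of depth $L$ transmits one modification to all $2^L$ clauses of a hard formula, and it dilutes the gap of the formula by a factor of only $O(L)$.

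Section~\ref{sec:def} fixes the notation and Section~\ref{sec:tools} develops the tools. Section~\ref{sec:alg} contains the algorithm. Sections~\ref{sec:fragments}, \ref{sec:hard}, and~\ref{sec:vertex} contain the three lower bounds.

\section{Basic definitions and preliminaries}\label{sec:def}

An $\stp$ instance $I=\langle G,c,R\rangle$ consists of an undirected graph $G$, edge costs $c\ge0$, and a nonempty set $R$ of {\em terminals} that lie in one component of $G$. The other vertices are {\em Steiner vertices}. A {\em Steiner tree} is a subtree of $G$ that contains $R$. The cost $c(H)$ of a subgraph or edge set $H$ is the sum of its edge costs. Logarithms are in base $2$, and arithmetic on costs takes unit time.

A reoptimization instance $\langle I,S,I'\rangle$ consists of two $\stp$ instances $I=\langle G,c,R\rangle$ and $I'=\langle G',c',R'\rangle$ and a Steiner tree $S$ of $I$. We fix optimal trees $\opt$ and $\opt'$ of $I$ and $I'$. After pruning, every leaf of $S$, $\opt$, and $\opt'$ is a terminal of the respective instance. A vertex missing from one of the graphs is treated as an isolated Steiner vertex of that graph. Thus both graphs have the same vertex set $V$. We let $n=|V|$ and $m=|E(G)|+|E(G')|$.

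An edge is {\em unchanged} if it belongs to both graphs and has the same cost in both. Every other edge of $G$ or $G'$ is {\em changed}. A vertex is {\em touched} if it is an endpoint of a changed edge or belongs to exactly one of $R$ and $R'$. We denote the set of touched vertices by $X$ and assume that $q=|X|\ge1$.

Let $Z$ be a nonempty set of vertices, which we call {\em marked}. A {\em $Z$-forest} is a forest $F$ with nonnegative edge costs $c$ such that $Z\subseteq V(F)$ and every unmarked vertex has degree at least $2$. In particular, every tree of $F$ contains a marked vertex. We write $\kappa(F)$ for the number of trees of $F$.

We regard each edge $e$ of $F$ as a segment of length $c(e)$. The {\em depth} $\ell(x)$ of a point $x$ is its distance {\em within $F$} from the nearest marked vertex. Along an edge $e=(u,v)$ the depth rises with slope $1$ from both ends until it reaches
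\[
p(e)=\frac{\ell(u)+c(e)+\ell(v)}{2},
\]
which we call the {\em peak} of $e$.\footnote{The depth is the time at which a point is reached by moats growing uniformly around $Z$, as in~\cite{GW95}. The values $2p(e)$ are the edge weights used by Mehlhorn~\cite{Meh88}.} For $t\ge0$ we define the following.
\begin{itemize}
\item $F_t$ is the $Z$-forest formed by $Z$ and all paths of $F$ between marked vertices whose edges have peak at most $t$.
\item $\nu_F(t)=\kappa(F_t)-\kappa(F)$.
\item $\Lambda_F(t)$ is the total length of the set of points of depth greater than $t$.
\item $\lambda_F(t)=\Lambda_F(t/2)-\Lambda_F(t)$ is the length of the layer between depths $t/2$ and $t$.
\end{itemize}
If $t\le t'$, then $F_t\subseteq F_{t'}$ and $\nu_F(t)\ge\nu_F(t')$. A number $t>0$ is {\em generic} for $F$ if no number $2^it$ with $i\in\mathbb Z$ is the depth of a vertex or the peak of an edge. All but countably many positive numbers are generic.

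\section{General tools}\label{sec:tools}

The first tool is the algorithm $\connect(I',F)$ of~\cite{BHKMR09}, where $F$ is a forest of $G'$ with $k$ trees and $R'\subseteq V(F)$. It contracts each tree of $F$, declares as terminals the trees that meet $R'$, and solves the resulting instance exactly. It then undoes the contractions and prunes the Steiner leaves. With the Dreyfus--Wagner algorithm~\cite{DW71}, in the implementation of Erickson, Monma, and Veinott~\cite{EMV87}, this takes $O(3^kn+2^k(m+n\log n))$ time. The output has two properties.
\begin{itemize}
\item[(a)] It costs no more than any subgraph of $G'$ that contains $F$ and connects $R'$.
\item[(b)] It contains every path of $F$ between two vertices of $R'$.
\end{itemize}

The other two tools concern a $Z$-forest $F$. Let $t$ be generic. We call the points of depth exactly $t$ the {\em gates} at level $t$. They are finitely many and lie in the interior of edges. Splitting $F$ at the gates divides it into subtrees of two kinds: {\em low pieces}, where the depth is at most $t$, and {\em high pieces}, where it is at least $t$. Each gate is a leaf of one low piece and of one high piece. A shortest path from a point of a low piece to $Z$ stays in that piece. Hence every low piece contains a marked vertex, and the low pieces correspond bijectively to the trees of $F_t$. Let $g(t)$ be the number of gates, and let
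\[
b(t)=\sum_{v\in V(F):\,\ell(v)>t}(\deg_F(v)-2).
\]

\begin{lemma}\label{lm:count}
For every generic $t$ we have $g(t)+b(t)=2\nu_F(t)$ and $\nu_F(t)\le2\lambda_F(t)/t$.
\end{lemma}
\begin{proof}
Let $j$ be the number of high pieces. There are $\kappa(F)+g(t)$ pieces in total and $\kappa(F_t)$ of them are low, so $\nu_F(t)=g(t)-j$. The leaves of a high piece are exactly its gates. In a tree with at least one edge, the number of leaves is $2$ plus the sum of $\deg(v)-2$ over the inner vertices $v$. Hence $g(t)=2j+b(t)$, which gives the identity.

We also obtain $g(s)\ge\nu_F(s)\ge\nu_F(t)$ for every generic $s\le t$. Since the depth has slope $\pm1$ along the edges, $\lambda_F(t)=\int_{t/2}^{t}g(s)\,ds\ge\nu_F(t)\,t/2$.
\end{proof}

Fix a generic price $\tau$. For an unmarked vertex $v$ let
\[
\beta(v)=\min\big\{\tau/2,\ \max\{0,\ \ell(v)-\tau/2\}\big\},
\]
and define
\[
\pi_F(\tau)=\Lambda_F(\tau)-\sum_{v\in V(F)\setminus Z}(\deg_F(v)-2)\,\beta(v).
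\]
In the next two proofs all sums range over unmarked vertices of $F$.

\begin{lemma}[Cutting]\label{lm:cut}
For every $Z$-forest $F$ and every generic $\tau$,
\[
c(F_\tau)\le c(F)-\pi_F(\tau)-\tau\,\nu_F(\tau).
\]
\end{lemma}
\begin{proof}
The low pieces at level $\tau$ have total cost $c(F)-\Lambda_F(\tau)$ and contain $F_\tau$. We remove their gates one at a time. Starting from a gate, we walk to the first vertex $v$ that is marked or has current degree at least $3$, and we delete the traversed path except for $v$. Such a vertex exists because the piece contains a marked vertex. The path contains no other gate and no edge of $F_\tau$, and its deletion creates no unmarked leaf.

The path costs at least $\tau-\ell(v)$. This equals $\tau$ if $v$ is marked. Otherwise it is at least $\tau/2-\beta(v)$, because $\ell(v)<\tau$. An unmarked vertex $v$ ends at most $\deg_F(v)-2$ of the paths. Therefore
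\[
c(F_\tau)\le c(F)-\Lambda_F(\tau)-\frac\tau2\,g(\tau)+\sum_{\ell(v)<\tau}(\deg_F(v)-2)\beta(v).
\]
Every vertex with $\ell(v)>\tau$ has $\beta(v)=\tau/2$. Hence the right-hand side equals $c(F)-\pi_F(\tau)-\frac\tau2\big(g(\tau)+b(\tau)\big)$, and the claim follows from Lemma~\ref{lm:count}.
\end{proof}

\begin{lemma}[Linking]\label{lm:link}
Let $F$ and $H$ be $Z$-forests, and let $\tau$ be generic for $F$. There is a set $D\subseteq E(F)$ such that any two marked vertices that are connected in $F$ are connected in $H\cup D$, and
\[
c(D)\le\pi_F(\tau)+\lambda_F(\tau)+\tau\,(\kappa(H)-1).
\]
\end{lemma}
\begin{proof}
Let $t=\tau/2$ and $h=|Z|-\kappa(F)$, and consider the pieces of $F$ at level $t$. We first replace $F$ by an auxiliary forest $F^*$, and then delete the parts of $F^*$ that $H$ makes redundant.

Any two marked vertices of a low piece are joined by a sequence of marked vertices of that piece in which consecutive members are at distance at most $\tau$ in $F$. To see this, take the path between them and replace each unmarked vertex by a nearest marked vertex. Each edge $e$ of the path then gives a step of length at most $2p(e)\le\tau$.

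To build $F^*$, we keep the high pieces and replace each low piece by the following edges.
\begin{itemize}
\item A spanning tree on its marked vertices, each edge of which joins two vertices at distance at most $\tau$ in $F$. These edges are called {\em links} and are given cost exactly $\tau$.
\item For each of its gates, an edge of cost $t$ from the gate to a nearest marked vertex.
\end{itemize}
Each low piece is replaced by another tree on its gates and marked vertices. Thus $F^*$ is a forest with $\kappa(F)$ trees that connects the same marked vertices as $F$. Each edge of $F^*$ stands for a path in $F$, possibly ending at gates, of no larger cost. There are $|Z|-\kappa(F_t)=h-\nu_F(t)$ links. By Lemma~\ref{lm:count},
\begin{equation}\label{eq:star}
c(F^*)=\Lambda_F(t)+t\,g(t)+\tau\big(h-\nu_F(t)\big)=\Lambda_F(t)+\tau h-t\,b(t).
\end{equation}

Let $Q$ be the multigraph obtained from $F^*$ by identifying the marked vertices that lie in the same tree of $H$. We keep loops and parallel edges, and we still call the $\kappa(H)$ resulting vertices marked. The multigraph $Q$ has $|V(F^*)|-\kappa(F)$ edges and $|V(F^*)|-|Z|+\kappa(H)$ vertices. Its cycle rank $\mu$ (edges minus vertices plus components) therefore satisfies
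\begin{equation}\label{eq:mu}
\mu\ge h-\kappa(H)+1.
\end{equation}

As long as $Q$ has a cycle, we do the following. The cycle contains a marked vertex, since the high pieces are disjoint trees. We start there and follow the cycle to the first vertex $v$ that is marked (possibly the starting vertex) or has current degree at least $3$. We delete the traversed edges and the inner vertices of the walk, all of which have degree $2$. This lowers the cycle rank by exactly one and separates no two remaining vertices. Hence there are exactly $\mu$ deletions.

If $v$ is marked, the deleted edges consist of a link or include two gate edges, so they cost at least $\tau$. Otherwise they consist of a gate edge and a path in a high piece from that gate to $v$. They then cost at least
\[
t+(\ell(v)-t)\ge t+\beta(v)=\tau-(t-\beta(v)).
\]
An unmarked vertex $v$ ends at most $\deg_F(v)-2$ of the walks, and $t-\beta(v)\ge0$. The total cost deleted is therefore at least
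\[
\tau\mu-\sum_{\ell(v)>t}(\deg_F(v)-2)(t-\beta(v))
=\tau\mu-t\,b(t)+\sum_{v}(\deg_F(v)-2)\beta(v),
\]
where we used that $\beta(v)=0$ when $\ell(v)\le t$. By~\eqref{eq:star} and~\eqref{eq:mu}, the remaining edges cost at most
\[
\Lambda_F(t)-\sum_v(\deg_F(v)-2)\beta(v)+\tau(h-\mu)\le\pi_F(\tau)+\lambda_F(\tau)+\tau(\kappa(H)-1).
\]
Together with $H$, they connect all pairs of marked vertices that $F$ connects. Replace each of them by the path of $F$ it stands for, and let $D$ be the set of edges of $F$ that are entirely covered by these paths. A path of $F$ between marked vertices consists of entire edges, so $D$ has the required properties.
\end{proof}

\section{Several terminals and edges change at once}\label{sec:alg}

Let $\langle I,S,I'\rangle$ be an arbitrary reoptimization instance, and mark the vertices of $Z=(R\cap R')\cup X$. Note that $Z$ contains both $R$ and $R'$. Let $A$ be the forest on $V(S)\cup Z$ formed by the unchanged edges of $S$. An unmarked vertex of $A$ is a Steiner vertex of $S$ that keeps all its edges, so $A$ is a $Z$-forest. A tree of $A$ that has no touched vertex must be the whole of $S$. Hence $\kappa(A)\le q+1$.

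Let $K=14q\,2^{\lceil2/\epsilon\rceil}\le28q\,4^{1/\epsilon}$. Algorithm~\ref{alg} deletes the edges of $A$ with the largest peaks, as long as the marked vertices stay in at most $K$ trees. It then prunes the forest and reconnects it optimally.

\begin{algorithm}[ht]
\caption{The modifications touch $q$ vertices.}\label{alg}
\DontPrintSemicolon
$K\gets14q\,2^{\lceil2/\epsilon\rceil}$;\;
$Z\gets(R\cap R')\cup X$;\;
$A\gets$ the forest on $V(S)\cup Z$ formed by the unchanged edges of $S$;\;
$t^*\gets\min\{t\ge0:\kappa(A_t)\le K\}$;\;
\Return $\connect(I',A_{t^*})$;\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\langle I,S,I'\rangle$ be a reoptimization instance with $q$ touched vertices, let $\delta=c(S)-c(\opt)$, and let $0<\epsilon\le1$. In time $2^{O(q4^{1/\epsilon})}(m+n\log n)$, Algorithm~\ref{alg} computes a Steiner tree $S'$ of $I'$ with
\[
c'(S')\le(1+\epsilon)\,c'(\opt')+(1+\epsilon/2)\,\delta.
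\]
\end{theorem}
\begin{proof}
The value $t^*$ exists because $\kappa(A)\le K$, and it is either $0$ or the peak of an edge. We find it in $O(n\log n)$ time by computing the depths and inserting the edges of $A$ into a union--find structure in order of their peaks. The forest $A_{t^*}$ has at most $K$ trees, so the call of $\connect$ takes the stated time.

We now bound the cost of $S'$. Let $B$ be the forest on $V(\opt')\cup Z$ formed by the unchanged edges of $\opt'$. Like $A$, it is a $Z$-forest with at most $q+1$ trees. Both forests belong to both graphs, and $c$ and $c'$ agree on them. Depths in $A$ and in $B$ are measured separately.

Let $\tau$ be generic for both forests. Apply Lemma~\ref{lm:link} with $F=B$ and $H=A_\tau$, and let $D\subseteq E(B)$ be the resulting set. Let $U_\tau$ be the subgraph of $G'$ formed by $A_\tau$, $D$, and the changed edges of $\opt'$. A path of $\opt'$ between two terminals splits into changed edges and paths of $B$ between marked vertices. Hence $U_\tau$ connects $R'$. Since $\kappa(A_\tau)-1\le q+\nu_A(\tau)$, Lemmas~\ref{lm:cut} and~\ref{lm:link} give
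\begin{equation}\label{eq:forward}
c'(U_\tau)\le c(A)-\pi_A(\tau)+\pi_B(\tau)+\lambda_B(\tau)+q\tau+\big(c'(\opt')-c(B)\big).
\end{equation}
Symmetrically, $B_\tau$, a subset of $E(A)$, and the changed edges of $S$ form a subgraph of $G$ that connects $R$. It cannot be cheaper than $\opt$, so
\begin{equation}\label{eq:backward}
c(\opt)\le c(B)-\pi_B(\tau)+\pi_A(\tau)+\lambda_A(\tau)+q\tau+\big(c(S)-c(A)\big).
\end{equation}
Adding~\eqref{eq:forward} and~\eqref{eq:backward}, we obtain
\begin{equation}\label{eq:loss}
c'(U_\tau)\le c'(\opt')+\delta+\lambda_A(\tau)+\lambda_B(\tau)+2q\tau.
\end{equation}

It remains to choose the price. Fix any number $M>2c'(\opt')+\delta$ and a number $\tau_0$, generic for both forests, with
\[
\frac{\epsilon M}{13q}\le\tau_0\le\frac{\epsilon M}{12q}.
\]
The forest $A$ may be much more expensive than $\opt'$, but its part of depth at most $\tau_0$ is not. Indeed, apply Lemma~\ref{lm:link} with $F=A$, $H=B$, and price $2\tau_0$. Since $\pi_A(2\tau_0)+\lambda_A(2\tau_0)\le\Lambda_A(\tau_0)$, we obtain a set of cost at most $\Lambda_A(\tau_0)+2q\tau_0$. Together with $B$ and the changed edges of $S$, it connects $R$ in $G$. Thus $c(\opt)\le c(B)+\Lambda_A(\tau_0)+2q\tau_0+c(S)-c(A)$. As $c(B)\le c'(\opt')$, this gives
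\begin{equation}\label{eq:shallow}
c(A)-\Lambda_A(\tau_0)\le c'(\opt')+\delta+2q\tau_0.
\end{equation}

Let $L=\lceil2/\epsilon\rceil$ and $\tau_i=2^{-i}\tau_0$. The layers measured by $\lambda_A(\tau_0),\dots,\lambda_A(\tau_L)$ are disjoint and have depth at most $\tau_0$, and the same holds in $B$. By~\eqref{eq:shallow},
\begin{align*}
\sum_{i=0}^{L}\big(\lambda_A(\tau_i)+\lambda_B(\tau_i)+2q\tau_i\big)
&\le c(A)-\Lambda_A(\tau_0)+c(B)+4q\tau_0\\
&\le M+6q\tau_0\le(1+\epsilon/2)M.
\end{align*}
The sum has at least $1+2/\epsilon$ terms. Hence some $\tau\in\{\tau_0,\dots,\tau_L\}$ satisfies
\begin{equation}\label{eq:good}
\lambda_A(\tau)+\lambda_B(\tau)+2q\tau\le\epsilon M/2.
\end{equation}
For this price, Lemma~\ref{lm:count} gives
\[
\nu_A(\tau)\le\frac{2\lambda_A(\tau)}{\tau}\le\frac{\epsilon M\,2^L}{\tau_0}\le13q\,2^L.
\]
Therefore $\kappa(A_\tau)\le q+1+13q\,2^L\le K$. It follows that $t^*\le\tau$ and $A_{t^*}\subseteq A_\tau\subseteq U_\tau$. By property (a) of $\connect$, \eqref{eq:loss}, and~\eqref{eq:good},
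\[
c'(S')\le c'(U_\tau)\le c'(\opt')+\delta+\epsilon M/2.
\]
The tree $S'$ does not depend on $M$, so the claim follows by letting $M$ tend to $2c'(\opt')+\delta$.
\end{proof}

\begin{corollary}\label{cor}
Algorithm~\ref{alg} has the following guarantees.
\begin{itemize}
\item[(i)] If $S$ is optimal and $q=O(\log n)$, it is a PTAS.
\item[(ii)] If $S$ is optimal and $q=O(1)$, it achieves ratio $1+2/\log\log n$ in polynomial time, for $n\ge16$.
\item[(iii)] If $S$ is $\rho$-approximate and $c(\opt)\le c'(\opt')$, its ratio is at most $\rho+\epsilon(1+\rho)/2$. This applies whenever terminals are only added and edge costs only increase.
\end{itemize}
\end{corollary}
\begin{proof}
For (i) we have $\delta=0$. For (ii) we also set $\epsilon=2/\log\log n$, so that $4^{1/\epsilon}=\log n$. For (iii) we have $\delta\le(\rho-1)c'(\opt')$.
\end{proof}

\section{A single modification shatters the old tree}\label{sec:fragments}

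Given a Steiner tree $S'$ of $I'$, a {\em fragment} is a component of the graph $(V,E(S)\cap E(S'))$ that meets $R'$. By property (b) of $\connect$, the output of Algorithm~\ref{alg} has at most $28q\,4^{1/\epsilon}$ fragments. We show that for $q=1$ this bound is tight up to a factor $O(1/\epsilon)$. The instance consists of two binary trees with geometrically decreasing costs, of the kind used by Borchers and Du~\cite{BD97}, glued along their leaves.

\begin{theorem}\label{thm:fragments}
For every $0<\epsilon\le2/5$ there is an instance $\langle I,S,I'\rangle$, in which $S$ is optimal and one Steiner vertex becomes a terminal, such that every $(1+\epsilon)$-approximate Steiner tree of $I'$ has at least $\epsilon4^{1/\epsilon}/32$ fragments.
\end{theorem}
\begin{proof}
Let $L=\lfloor2/\epsilon\rfloor-3\ge2$. The graph is the union of two copies $S$ and $T$ of the complete binary tree with $L$ levels of edges, in which corresponding leaves are identified. Let $a$ be the root of $S$ and $b$ the root of $T$. The set $R$ consists of the $2^L$ leaves, and $R'=R\cup\{b\}$. Each of the $2^j$ edges at level $j$ costs $2^{-j}\sigma_j$ in $S$ and $2^{-j}\sigma'_j$ in $T$, where
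\[
(\sigma_1,\dots,\sigma_L)=(2,1,\dots,1,2),\qquad(\sigma'_1,\dots,\sigma'_L)=(3,1,\dots,1,1).
\]
Both $S$ and $T$ cost $L+2$.

Let $U$ be any tree containing $R$. It contains $a$ or $b$. Root it at $b$ if possible and at $a$ otherwise, and direct its edges away from the root. Let $x_j$ be the fraction of the level-$j$ edges of $S$ that belong to $U$ and point down, that is, towards the leaves. Let $\bar x_j$ be the fraction that belong to $U$ and point up. Define $y_j$ and $\bar y_j$ in the same way for $T$.

The vertices below a level-$j$ edge of $S$ or below its copy in $T$ form a set that contains a terminal and can be entered only through these two edges. Hence $x_j+y_j\ge1$. Moreover, an inner vertex of $S$ or $T$ other than the root of $U$ has at most two outgoing downward edges if it is entered from above, at most one if it is entered from below, and none if it is not entered. Hence
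\[
x_j\le x_{j-1}+\bar x_j\quad\text{and}\quad y_j\le y_{j-1}+\bar y_j\qquad(2\le j\le L),
\]
and $x_1\le\bar x_1$ if the root is $b$. Using $x_j+y_j\ge1$ at every level, we get
\[
c(U)\ge(L+1)+y_1+x_L+2\bar x_1+\sum_{j=2}^L\bar x_j+\sum_{j=2}^L\bar y_j.
\]
The last sum is at least $y_L-y_1$. Thus $c(U)\ge L+1+x_L+y_L\ge L+2$, so $S$ is optimal for $I$ and $T$ is optimal for $I'$.

Now let $U$ be a $(1+\epsilon)$-approximate tree of $I'$. Its root is $b$, so $2\bar x_1+\sum_{j\ge2}\bar x_j\ge x_1+x_L$. This gives $c(U)\ge L+2+2x_L$, and therefore $x_L\le\epsilon(L+2)/2\le1-\epsilon/2$. Thus at least $\epsilon2^{L-1}\ge\epsilon4^{1/\epsilon}/32$ vertices of $R$ are not entered through an edge of $S$. A fragment is a subtree of $U$ made of edges of $S$, so it contains at most one such vertex.
\end{proof}

\section{A single modification requires doubly exponential time}\label{sec:hard}

Theorem~\ref{thm:fragments} limits the algorithms that keep most of $S$. We now turn to arbitrary algorithms. We use the nearly linear PCP theorem of Dinur~\cite{Din07}, combined with the linear-size reduction to bounded occurrences of Papadimitriou and Yannakakis~\cite{PY91}.

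\begin{theorem}[\cite{Din07,PY91}]\label{thm:pcp}
There are constants $\gamma>0$ and $\Delta$ and a polynomial-time algorithm that maps a 3SAT instance $\psi$ with $s$ clauses to a CNF formula $\varphi$ with $N\le s^{1+o(1)}$ clauses, with the following properties. Each clause has at most three literals and each variable has at most $\Delta$ occurrences. If $\psi$ is satisfiable, so is $\varphi$. Otherwise every assignment falsifies at least $\gamma N$ clauses of $\varphi$.
\end{theorem}

By adding unit clauses on new variables and dividing $\gamma$ by $4$, we may assume that $N\ge4$ is a power of $4$. Let $L$ be even with $2\le L\le\log N$, and let $P=2^L$ and $k=N/P$. We first build a weighted vertex cover instance on top of the usual conflict graph of $\varphi$~\cite{Karp72}. We then encode it as an $\stp$ instance, in the spirit of Bern and Plassmann~\cite{BP89}.

The graph $\Gamma$ contains $k$ complete binary trees with $L$ levels of edges. We call their roots $u_1,\dots,u_k$ the {\em tops}; they are at level $0$. The $N$ leaves correspond to the clauses. There is also a {\em literal vertex} for each occurrence of a literal. The leaf of a clause and the literal vertices of that clause form a clique. Finally, occurrences of complementary literals are adjacent.

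A {\em block} is a tree edge or the clique of a clause. The {\em chain} of a clause consists of its clique and the $L$ tree edges above its leaf. The weight of a block is the number of chains that contain it. The weight $w(v)$ of a vertex is the total weight of the blocks that contain it. Thus a top has weight $P$, a tree vertex at level $i\ge1$ has weight $2^{L-i+1}$, and a literal vertex has weight $1$.

A vertex cover $C$ omits at most one vertex of each block. Call a block {\em full} if it is contained in $C$, and let $f(C)$ be the total weight of the full blocks. Then
\[
w(C)=W_0+f(C),
\]
where $W_0$ is the sum, over all blocks, of the weight of the block times one less than its number of vertices.

\begin{lemma}\label{lm:cover}
The graph $\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] The tree vertices at odd levels and all literal vertices form a vertex cover $C_0$ with $f(C_0)=0$.
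\item[(ii)] If $\varphi$ is satisfiable, some vertex cover $C_1$ with $f(C_1)=0$ contains all the tops.
\item[(iii)] If $\varphi$ is unsatisfiable and a vertex cover $C$ omits $j$ tops, then $f(C)\ge\gamma N-jP$.
\end{itemize}
\end{lemma}
\begin{proof}
Claim (i) holds because the leaves are at the even level $L$. For (ii), fix a satisfying assignment. Take the tree vertices at even levels and all literal vertices except one true literal in each clause.

For (iii), the literals outside $C$ are pairwise non-complementary, so some assignment makes them all true. Consider a clause whose top is in $C$ and whose chain has no full block. Membership in $C$ alternates along the path from the top, so the leaf of the clause is in $C$. Since its clique is not full, one of its literals is outside $C$, and the clause is satisfied. At least $\gamma N$ clauses are falsified, and only $jP$ clauses lie below the omitted tops. Hence at least $\gamma N-jP$ chains contain a full block. By the definition of the block weights, $f(C)\ge\gamma N-jP$.
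\end{proof}

The $\stp$ instance $I_0$ has a terminal $r$ and the Steiner vertices $V(\Gamma)$. Each $v\in V(\Gamma)$ is joined to $r$ by an edge of cost $w(v)$. For each $(u,v)\in E(\Gamma)$ there is an {\em edge terminal}, joined to $u$ and to $v$ by edges of cost $\max\{w(u),w(v)\}$. Let
\[
W=W_0+\sum_{(u,v)\in E(\Gamma)}\max\{w(u),w(v)\}.
\]
Each level of the trees has total weight at most $2N$, there are at most $3N$ literal vertices, and $\Gamma$ has bounded degree. Hence $W=O(LN)$.

A vertex cover $C$ yields a Steiner tree of $I_0$ of cost $W+f(C)$: join $C$ to $r$, and join each edge terminal to a vertex of $C$. Let $S_0$ be the tree obtained from $C_0$. It has cost $W$ and can be computed in polynomial time.

Conversely, take a Steiner tree of $I_0$, root it at $r$, and {\em charge} each other vertex with the cost of the edge to its parent. The vertices of $\Gamma$ in the tree form a vertex cover $C$. Every edge at $v\in V(\Gamma)$ costs at least $w(v)$, so
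\begin{equation}\label{eq:charge}
\text{the vertices of $C$ and the edge terminals are charged at least $W+f(C)$ in total.}
\end{equation}
This remains true if we add vertices and edges to $I_0$, provided that the edge terminals get no new edges and every new edge at $v\in V(\Gamma)$ costs at least $w(v)$.

\begin{lemma}\label{lm:reduction}
There is a rational constant $\alpha\in(0,1)$ with the following property. For each of the four local modifications, given $\varphi$ and $L$, we can build in polynomial time an instance $\langle I,S,I'\rangle$ with $O(N)$ vertices such that $S$ is optimal, $I'$ arises from $I$ by $k=N/2^L$ modifications of that type, and the cost of any $(1+\alpha/L)$-approximate Steiner tree of $I'$ reveals whether $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
The instance $I'$ is the same in all four cases. For each top $u_i$ we add to $I_0$ a terminal $t_i$, a Steiner vertex $t_i'$, and the path $u_i,t_i,t'_i,r$, whose three edges cost $P$ each.

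If $\varphi$ is satisfiable, the tree obtained from $C_1$ together with the edges $(u_i,t_i)$ costs $W+kP=W+N$. Suppose that $\varphi$ is unsatisfiable, and consider a Steiner tree of $I'$ whose cover $C$ omits $j$ tops. The pair $\{t_i,t_i'\}$ is charged at least $P$. If $u_i\notin C$, then $t'_i$ is the parent of $t_i$ and the pair is charged $2P$. By~\eqref{eq:charge} and Lemma~\ref{lm:cover}, the tree costs at least
\[
W+(\gamma N-jP)+(k+j)P=W+N+\gamma N.
\]
Since $W=O(LN)$, a small enough constant $\alpha$ satisfies $(\alpha/L)(W+N)<\gamma N$. A $(1+\alpha/L)$-approximate tree then costs less than $W+N+\gamma N$ exactly when $\varphi$ is satisfiable.

The old instance $I$ differs from $I'$ in one of the following ways, for all $i$ at once.
\begin{itemize}
\item {\em Steiner vertices become terminals.} In $I$ the vertex $t_i$ is a Steiner vertex. By~\eqref{eq:charge}, $S=S_0$ is optimal.
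\item {\em Terminals become Steiner vertices.} In $I$ the vertex $t_i'$ is a terminal. Every Steiner tree charges $2P$ to the pair $\{t_i,t_i'\}$.
\item {\em Edge costs increase.} In $I$ the edge $(t'_i,r)$ costs $0$. Every Steiner tree charges at least $P$ to the pair.
\item {\em Edge costs decrease.} In $I$ the edge $(u_i,t_i)$ costs $2P$. Every Steiner tree charges at least $2P$ to the pair, whether the parent of $t_i$ is $u_i$ or $t'_i$.
\end{itemize}
In the last three cases let $S$ consist of $S_0$ and the paths $t_i,t'_i,r$. Each of these paths costs exactly the stated lower bound on the charge of its pair. By~\eqref{eq:charge}, $S$ is optimal.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix one of the four local modifications and a rational $\eta\in(0,1)$, and consider only instances in which $S$ is optimal. If any of the following algorithms exists, then 3SAT on $s$ clauses can be decided in time $2^{s^{\eta+o(1)}}$:
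\begin{itemize}
\item[(i)] for a single modification, an algorithm that takes $\epsilon$ as input and achieves ratio $1+\epsilon$ in time $n^{O(2^{\eta\alpha/\epsilon})}$;
\item[(ii)] for a single modification, a polynomial-time algorithm with ratio $1+\eta\alpha/\log\log n$;
\item[(iii)] for several modifications, an algorithm with ratio $1+\alpha/2$ that runs in time $n^{O(q^\eta)}$, or that runs in polynomial time whenever $q\le(\log n)^{1/\eta}$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:pcp} it suffices to decide $\varphi$ in time $N^{O(N^\eta)}$. For (i), apply Lemma~\ref{lm:reduction} with $L=\log N$, so that $k=1$, and set $\epsilon=\alpha/L$. Then $n=O(N)$ and $2^{\eta\alpha/\epsilon}=N^\eta$.

For (ii), use the same instance, and attach Steiner leaves to $r$ in both graphs until $n\ge2^{\lceil N^\eta\rceil}$. Then $\log\log n\ge\eta L$, so the ratio is at most $1+\alpha/L$. The running time is $2^{O(N^\eta)}$.

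For (iii), apply Lemma~\ref{lm:reduction} with $L=2$, so that $q\le2k\le N$. This proves the first alternative. For the second, attach leaves as in (ii), which ensures $q\le(\log n)^{1/\eta}$.
\end{proof}

A scheme with running time $n^{2^{o(1/\epsilon)}}$ would satisfy (i) for every $\eta>0$. A polynomial-time algorithm with ratio $1+o(1/\log\log n)$ would satisfy (ii) for every $\eta>0$ and all large $n$. Either would imply $\np\subseteq\subexp$. Together with Theorem~\ref{thm:main} and Corollary~\ref{cor}, this gives the tight bounds stated in the introduction.

\section{A vertex is added to the graph}\label{sec:vertex}

The insertion of a vertex of degree $d\ge1$ touches $d+1$ vertices. By Theorem~\ref{thm:main} it has an efficient PTAS for bounded $d$ and a PTAS for $d=O(\log n)$. Some bound on the degree is necessary.

\begin{theorem}\label{thm:vertex}
There is a constant $\epsilon_0>0$ such that, given an optimal Steiner tree, it is $\np$-hard to compute a $(1+\epsilon_0)$-approximate Steiner tree after the insertion of one vertex. This holds whether the new vertex is a terminal or a Steiner vertex, and even if no distance between old vertices changes.
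\end{theorem}
\begin{proof}
Use the construction of Section~\ref{sec:hard} with $L=2$, so that $P=4$ and $W=O(N)$. The instance $I$ is obtained from $I_0$ by joining every two tops by an edge of cost $4$. By~\eqref{eq:charge}, $S_0$ is optimal for $I$. To obtain $I'$, insert a vertex $z$, of either status, and join it to $r$ and to every top by an edge of cost $2$. Any two neighbors of $z$ were already joined by an edge of cost $4$, so no old distance changes.

If $\varphi$ is satisfiable, take the tree obtained from $C_1$, replace each edge $(r,u_i)$ by $(z,u_i)$, and add $(r,z)$. The result costs $W-2k+2$.

Suppose that $\varphi$ is unsatisfiable, and consider a Steiner tree of $I'$ whose cover $C$ omits $j$ tops. The bound~\eqref{eq:charge} holds, except that each of the $k-j$ tops in $C$ may be charged $2$ instead of $4$. By Lemma~\ref{lm:cover}, $f(C)\ge\max\{0,\gamma N-4j\}\ge\gamma N/2-2j$. Hence the tree costs at least
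\[
W+f(C)-2(k-j)\ge W-2k+\gamma N/2.
\]
The two bounds differ by $\gamma N/2-2$. Once $N$ exceeds a constant, this is at least a constant fraction of $W$. The claim follows from Theorem~\ref{thm:pcp}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BP89}
M.~Bern and P.~Plassmann.
The Steiner problem with edge lengths 1 and 2.
{\em Inform. Process. Lett.}, 32(4):171--176, 1989.

\bibitem{Bilo}
D.~Bil\`o.
New algorithms for Steiner tree reoptimization.
In {\em ICALP}, 2018; arXiv:1804.10791.
Journal version in {\em Algorithmica}, 86:2652--2675, 2024.

\bibitem{BBHKMWZ08}
D.~Bil\`o, H.-J.~B\"ockenhauer, J.~Hromkovi\v{c}, R.~Kr\'alovi\v{c}, T.~M\"omke, P.~Widmayer, and A.~Zych.
Reoptimization of Steiner trees.
In {\em SWAT}, 2008.

\bibitem{BZ12}
D.~Bil\`o and A.~Zych.
New advances in reoptimizing the minimum Steiner tree problem.
In {\em MFCS}, 2012.

\bibitem{BHKMR09}
H.-J.~B\"ockenhauer, J.~Hromkovi\v{c}, R.~Kr\'alovi\v{c}, T.~M\"omke, and P.~Rossmanith.
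Reoptimization of Steiner trees: Changing the terminal set.
{\em Theoret. Comput. Sci.}, 410(36):3428--3435, 2009.

\bibitem{BHMW08}
H.-J.~B\"ockenhauer, J.~Hromkovi\v{c}, T.~M\"omke, and P.~Widmayer.
On the hardness of reoptimization.
In {\em SOFSEM}, 2008.

\bibitem{BD97}
A.~Borchers and D.-Z.~Du.
The $k$-Steiner ratio in graphs.
{\em SIAM J. Comput.}, 26(3):857--869, 1997.

\bibitem{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
{\em J. ACM}, 54(3):12, 2007.

\bibitem{DW71}
S.~E.~Dreyfus and R.~A.~Wagner.
The Steiner problem in graphs.
{\em Networks}, 1(3):195--207, 1971.

\bibitem{EMV87}
R.~E.~Erickson, C.~L.~Monma, and A.~F.~Veinott, Jr.
Send-and-split method for minimum-concave-cost network flows.
{\em Math. Oper. Res.}, 12(4):634--664, 1987.

\bibitem{EMP09}
B.~Escoffier, M.~Milani\v{c}, and V.~Th.~Paschos.
Simple and fast reoptimizations for the Steiner tree problem.
{\em Algorithmic Oper. Res.}, 4(2):86--94, 2009.

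\bibitem{GW95}
M.~X.~Goemans and D.~P.~Williamson.
A general approximation technique for constrained forest problems.
{\em SIAM J. Comput.}, 24(2):296--317, 1995.

\bibitem{GM20}
K.~Goyal and T.~M\"omke.
Robust reoptimization of Steiner trees.
{\em Algorithmica}, 82:1966--1988, 2020.

\bibitem{GGK16}
A.~Gu, A.~Gupta, and A.~Kumar.
The power of deferral: Maintaining a constant-competitive Steiner tree online.
{\em SIAM J. Comput.}, 45(1):1--28, 2016.

\bibitem{IW91}
M.~Imase and B.~M.~Waxman.
Dynamic Steiner tree problem.
{\em SIAM J. Discrete Math.}, 4(3):369--384, 1991.

\bibitem{JMS25}
K.~Jansen, T.~M\"omke, and B.~Schumacher.
Hardness of SetCover reoptimization.
arXiv:2512.16805, 2025.

\bibitem{Karp72}
R.~M.~Karp.
Reducibility among combinatorial problems.
In {\em Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Meh88}
K.~Mehlhorn.
A faster approximation algorithm for the Steiner problem in graphs.
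{\em Inform. Process. Lett.}, 27(3):125--128, 1988.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{PY91}
C.~H.~Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
{\em J. Comput. System Sci.}, 43(3):425--440, 1991.

\end{thebibliography}
\end{document}
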